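\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\pent}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convexity in the Thurston metric]{Convexity in the Thurston metric:\\ geodesics, balls, and the pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two points in the Teichm\"uller space of a surface of finite type are joined by a geodesic for the Thurston metric along which the length of every closed curve is a convex function of the Lipschitz constant. Hence outgoing balls are weakly convex, which settles a problem recorded by Qing and Rafi. A computation with right-angled pentagons shows that the word ``weakly'' cannot be removed in any genus $g\geq 2$.
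\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\geq 1$, and let $\teich=\teich(\Sigma)$ be the space of complete finite-area hyperbolic metrics on $\Sigma$ up to isotopy. By a \emph{closed curve} we mean a free homotopy class of loops which is neither trivial nor peripheral. It need not be simple. Its length in $X\in\teich$ is denoted $\ell_\gamma(X)$. Set
$$
L(X,Y)=\sup_\gamma \frac{\ell_\gamma(Y)}{\ell_\gamma(X)}
\qquad\text{and}\qquad
d(X,Y)=\log L(X,Y).
$$
Thurston \cite{Thurston} proved that $L(X,Y)$ is the optimal Lipschitz constant for maps from $X$ to $Y$, and that $d$ is an asymmetric geodesic metric. We parametrize geodesics by the Lipschitz constant rather than by its logarithm. Thus a \emph{geodesic} is a path $(W_t)_{1\leq t\leq K}$ such that $L(W_s,W_t)=t/s$ whenever $s\leq t$.

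Since $d$ is asymmetric, each center $X$ and radius $r$ give two balls:
\begin{itemize}
\item the \emph{outgoing ball} $\{W : d(X,W)\leq r\}$;
\item the \emph{incoming ball} $\{W : d(W,X)\leq r\}$.
\end{itemize}
Geodesics are not unique, and two with the same endpoints can be arbitrarily far apart \cite{LRT}. So there are also two notions of convexity. A set $A$ is
\begin{itemize}
\item \emph{convex} if for all $Y,Z\in A$, every geodesic from $Y$ to $Z$ lies in $A$;
\item \emph{weakly convex} if for all $Y,Z\in A$, some geodesic from $Y$ to $Z$ lies in $A$.
\end{itemize}

The convexity of balls is understood for the two closest relatives of $d$. In the Teichm\"uller metric, balls are quasi-convex \cite{LenzhenRafi} but not always convex \cite{FBRafi}. For the Lipschitz metric on Outer space, Qing and Rafi \cite{QingRafi} constructed geodesics along which the length of every loop is at most the larger of its values at the endpoints, and deduced that outgoing balls are weakly convex. They pointed out that the problem was open for the Thurston metric. We solve it here.

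Call a geodesic $(W_t)$ \emph{length-convex} if the function $t\mapsto \ell_\gamma(W_t)$ is convex for every closed curve $\gamma$.

\begin{thm}\label{thm:main}
For any $Y,Z\in\teich$, there is a length-convex geodesic from $Y$ to $Z$. If a finite subgroup $G$ of the extended mapping class group fixes $Y$ and $Z$, then this geodesic can be chosen to be fixed pointwise by $G$.
\end{thm}

The statement about balls follows at once.

\begin{cor}\label{cor:balls}
Every outgoing ball in $\teich$ is weakly convex. In particular, $\teich$ is a nested union of compact weakly convex sets.
\end{cor}
\begin{proof}
Along a length-convex geodesic, $t\mapsto L(X,W_t)$ is a supremum of convex functions, so it is largest at an endpoint. The outgoing balls centered at $X$ exhaust $\teich$. They are compact because the total length of a filling collection of curves is bounded on each of them.
\end{proof}

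The same proof shows that an outgoing ball contains \emph{every} length-convex geodesic between two of its points. Therefore the closed hull of a compact set with respect to these geodesics is compact. Moreover, along such a geodesic, the set of times at which a given curve is shorter than a given constant is an interval. By doubling, Theorem \ref{thm:main} also applies to the arc metric for surfaces with boundary (see Subsection \ref{sbsec:doubling}).

Paths with convex length functions have a long history. Earthquake paths \cite{Kerckhoff83} and Weil--Petersson geodesics \cite{Wolpert} have this property. So do straight segments in shear coordinates, by work of Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} which was extended to all maximal laminations by Th\'eret \cite{Theret}. This covers the case of Theorem \ref{thm:main} where $Y$ and $Z$ lie on a single stretch line, and it is the closest earlier result known to us. For a general pair of points, none of these paths need be a Thurston geodesic. Thurston's own geodesics are concatenations of stretch segments, and convexity of the pieces says nothing about the corners. Indeed, a corner is what produces the following counterexample.

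\begin{thm}\label{thm:nonconvex}
If $\Sigma$ is closed, then $\teich(\Sigma)$ contains non-convex outgoing balls of arbitrarily small radius.
\end{thm}

Our approach has some resemblance to the study of the pentagon and the punctured triangle by Chen, Chernov, Flores, Fortier Bourque, Lee and Yang \cite{Toy}. Working with the Teichm\"uller metric, they build convex sets by intersecting half-planes, locate geodesics by comparing length functions and applying the intermediate value theorem, and embed their spaces in every closed genus by covering constructions.

Their half-planes depend on the dimension being $2$ and on geodesics being unique, and we have neither. We intersect half-spaces in the \emph{tangent space}, one for each measured lamination. The main point is that every one of these half-spaces touches the intersection (Lemma \ref{lem:support}). Brouwer's theorem then yields discrete geodesics. For Theorem \ref{thm:nonconvex} we follow \cite{Toy}: we compute in the Teichm\"uller space of the pentagon, where only five lengths matter, and transport the result by their coverings.

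We also show that incoming balls in the space of pentagons can fail to be weakly convex (Proposition \ref{prop:incoming}). We do not treat incoming balls in $\teich(\Sigma)$, and we make no claim that length-convex geodesics are unique or can be chosen continuously.

\section{Preliminaries}

This section collects the results that we use without proof.

\subsection{Measured laminations}

Let $\ml$ be the space of compactly supported measured geodesic laminations on $\Sigma$, including the zero lamination. Weighted simple closed curves are dense in $\ml$, and the projectivization $\pml$ is compact. Each $b\in\ml$ has a smooth length function $\ell_b$ on $\teich$. Both $\ell_b(X)$ and its differential at $X$ depend continuously on $(b,X)$ \cite{Kerckhoff85}.

A non-zero $b\in\ml$ is a \emph{maximizer} for the pair $(X,Y)$ if $\ell_b(Y)=L(X,Y)\,\ell_b(X)$. The following is contained in Sections 3, 4, 5 and 8 of \cite{Thurston}.

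\begin{thm}[Thurston]\label{thm:thurston}
Let $X,Y\in\teich$.
\begin{enumerate}
\item $L(X,Y)$ is the maximum of $\ell_b(Y)/\ell_b(X)$ over non-zero $b\in\ml$. It is at least $1$, with equality only if $X=Y$.
\item If $X\neq Y$, then all maximizers for $(X,Y)$ are supported in one geodesic lamination.
\item The map $b\mapsto d\log\ell_b$ is a homeomorphism from $\pml$ onto the boundary of a compact convex neighborhood of $0$ in $T_X^*\teich$.
\end{enumerate}
\end{thm}

By (1) and the compactness of $\pml$, the function $L$ is continuous. By (2), a finite sum of maximizers is again a measured lamination, and its length function is the sum of theirs.

\subsection{Support functions}\label{sbsec:support}

By Theorem \ref{thm:thurston}(3), every covector at $X$ is equal to $d\ell_b$ for some $b\in\ml$. We can thus regard the support function of a non-empty compact convex set $A\subset T_X\teich$ as a function on $\ml$:
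$$
h_A(b)=\max_{v\in A} d\ell_b(v).
$$
We have $h_{sA+tA'}=s\,h_A+t\,h_{A'}$ for $s,t\geq0$. Since a point outside $A$ is separated from $A$ by a hyperplane,
\begin{equation}\label{eqn:separation}
0\in A \quad\Longleftrightarrow\quad h_A(b)\geq 0 \text{ for every } b\in\ml.
\end{equation}

The unit ball of the Thurston metric at $X$ is
$$
B(X)=\{v\in T_X\teich : d\ell_b(v)\leq \ell_b(X)\text{ for every }b\in\ml\}.
$$
It is the polar of the convex set in Theorem \ref{thm:thurston}(3), so it is compact and convex. That convex set has a supporting hyperplane at each boundary point $d\log\ell_b$, which means that
\begin{equation}\label{eqn:unitball}
h_{B(X)}(b)=\ell_b(X).
\end{equation}

\subsection{Shear coordinates}

Let $\lambda$ be a maximal geodesic lamination with finitely many leaves. The shear coordinates associated with $\lambda$ identify $\teich$ diffeomorphically with an open convex subset of a vector space, and the length of each closed leaf of $\lambda$ is linear in these coordinates \cite{Bonahon,BBFS}. Every simple closed curve is a leaf of some such $\lambda$.

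\begin{thm}[Bestvina--Bromberg--Fujiwara--Souto \cite{BBFS}]\label{thm:shear}
For every closed curve $\gamma$, the function $\ell_\gamma$ is convex in the shear coordinates associated with $\lambda$.
\end{thm}

\subsection{Finite groups}\label{sbsec:groups}

Let $G$ be a finite subgroup of the extended mapping class group, possibly trivial, whose fixed locus $\teich^G$ is non-empty. Choose a finite $G$-invariant collection of simple closed curves which fills $\Sigma$, and let $F$ be the sum of their length functions. The function $F$ is proper \cite{Kerckhoff83}. Wolpert \cite{Wolpert} proved that its Weil--Petersson Hessian is positive definite, and that any two points of $\teich$ are joined by a unique Weil--Petersson geodesic.

Since $G$ acts by Weil--Petersson isometries, $\teich^G$ is a closed, connected, totally geodesic submanifold. Its tangent vectors are the $G$-invariant ones. The restriction of $F$ to $\teich^G$ is proper and has a single critical point, which is a non-degenerate minimum. It follows that
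\begin{equation}\label{eqn:sublevel}
\{X\in\teich^G : F(X)\leq R\}\ \text{ is homeomorphic to a closed ball whenever } R>\min_{\teich^G}F.
\end{equation}

\section{Half-spaces}

\subsection{The velocities allowed by convexity}

Suppose that a path goes from $X$ to $U$ in unit time and that all lengths are convex along it. If it has an initial velocity, then that velocity belongs to
$$
C(X,U)=\{v\in T_X\teich : d\ell_\gamma(v)\leq \ell_\gamma(U)-\ell_\gamma(X)\text{ for every closed curve }\gamma\}.
$$
This intersection of half-spaces has a simple support function.

\begin{lem}\label{lem:support}
For any $X,U\in\teich$, the set $C(X,U)$ is non-empty, compact and convex, and
$$
h_{C(X,U)}(b)=\ell_b(U)-\ell_b(X)\qquad\text{for every }b\in\ml.
$$
\end{lem}
\begin{proof}
The set $C=C(X,U)$ is closed and convex. By the density of weighted simple closed curves,
\begin{equation}\label{eqn:halfspace}
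d\ell_b(v)\leq \ell_b(U)-\ell_b(X)
\end{equation}
for every $v\in C$ and $b\in\ml$. Thus every covector is bounded above on $C$, so $C$ is compact.

Let $\beta$ be a simple closed curve, and let $\lambda$ be a maximal lamination with finitely many leaves which contains $\beta$. Traverse the straight segment from $X$ to $U$ in the corresponding shear coordinates, in unit time and at constant speed. By Theorem \ref{thm:shear}, the initial velocity $v$ belongs to $C$. Since $\ell_\beta$ is linear in these coordinates, equality holds in \eqref{eqn:halfspace} for $b=\beta$ and its multiples.

For an arbitrary $b\in\ml$, take weighted simple closed curves $b_n\to b$ and vectors $v_n\in C$ which give equality for $b_n$. Any accumulation point of the $v_n$ lies in $C$ and gives equality for $b$.
\end{proof}

\subsection{Two special velocities}

We need two kinds of vectors in $C(X,U)$. The first is used when $U$ lies ahead of $X$ on the geodesic that we want to construct. It stretches every maximizer at the largest allowed rate.

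\begin{lem}\label{lem:forward}
For any $X,U\in\teich$, there is a vector $v\in C(X,U)$ such that
$$
d\ell_b(v)=\bigl(L(X,U)-1\bigr)\,\ell_b(X)
$$
for every maximizer $b$ for $(X,U)$.
\end{lem}
\begin{proof}
If $X=U$, take $v=0$. Otherwise, let $b_1,\dots,b_k$ be maximizers. Their sum $b$ is a measured lamination by Theorem \ref{thm:thurston}(2). By Lemma \ref{lem:support}, some $v\in C(X,U)$ gives equality in \eqref{eqn:halfspace} for $b$. This equality is the sum of the inequalities \eqref{eqn:halfspace} for $b_1,\dots,b_k$, so each of those is an equality. That is,
$$
d\ell_{b_j}(v)=\ell_{b_j}(U)-\ell_{b_j}(X)=\bigl(L(X,U)-1\bigr)\ell_{b_j}(X).
$$
Hence any finitely many of the required closed conditions can be met in $C(X,U)$. By compactness, they can all be met at once.
\end{proof}

The second kind is used when $U$ lies behind $X$. It does not shrink any lamination too quickly.

\begin{lem}\label{lem:backward}
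For any $X,U\in\teich$, there is a vector $v\in C(X,U)$ such that
$$
-d\ell_b(v)\leq \left(1-\frac{1}{L(U,X)}\right)\ell_b(X)
$$
for every $b\in\ml$.
\end{lem}
\begin{proof}
Let $\kappa=1-1/L(U,X)\geq 0$. By Lemma \ref{lem:support} and \eqref{eqn:unitball}, the support function of $C(X,U)+\kappa B(X)$ is
$$
b\mapsto \ell_b(U)-\ell_b(X)+\kappa\,\ell_b(X)=\ell_b(U)-\frac{\ell_b(X)}{L(U,X)}.
$$
This is non-negative by Theorem \ref{thm:thurston}(1). By \eqref{eqn:separation}, there is a $v\in C(X,U)$ with $-v\in\kappa B(X)$.
\end{proof}

\subsection{Laminations suffice}

The same argument allows us to ignore self-intersecting curves from now on.

\begin{lem}\label{lem:simple}
Let $X,U,U'\in\teich$ and $\theta\in[0,1]$. If the inequality
$$
\ell_b(X)\leq(1-\theta)\,\ell_b(U)+\theta\,\ell_b(U')
$$
holds for every $b\in\ml$, then it holds for every closed curve.
\end{lem}
\begin{proof}
By Lemma \ref{lem:support}, the hypothesis says that $(1-\theta)C(X,U)+\theta\, C(X,U')$ has a non-negative support function. So there are $v\in C(X,U)$ and $v'\in C(X,U')$ with $(1-\theta)v+\theta v'=0$. For any closed curve $\gamma$,
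\[
0=(1-\theta)\,d\ell_\gamma(v)+\theta\, d\ell_\gamma(v')\leq(1-\theta)\,\ell_\gamma(U)+\theta\,\ell_\gamma(U')-\ell_\gamma(X). \qedhere
\]
\end{proof}

\section{Length-convex geodesics}

Throughout this section, $G$ and $F$ are as in Subsection \ref{sbsec:groups}, and $Y$ and $Z$ are distinct points of $\teich^G$. Write $K=L(Y,Z)$ and $R=\max\{F(Y),F(Z)\}$.

\subsection{Discrete geodesics}

We first prove a discrete version of Theorem \ref{thm:main}.

\begin{prop}\label{prop:discrete}
Let $n\geq 2$ and let $t_i=1+i(K-1)/n$. There are points $W_0,\dots,W_n\in\teich^G$ with $W_0=Y$ and $W_n=Z$ such that
\begin{itemize}
\item the sequence $i\mapsto\ell_b(W_i)$ is convex for every $b\in\ml$;
\item $L(W_i,W_j)=t_j/t_i$ whenever $i\leq j$.
\end{itemize}
\end{prop}

The proof takes three lemmata. We let each intermediate point be pulled toward its successor by a vector from Lemma \ref{lem:forward}, and toward its predecessor by a vector from Lemma \ref{lem:backward}. We then look for a configuration in equilibrium. This resembles Birkhoff's curve shortening, except that the equilibrium is found by topology instead of minimization.

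\subsection{Smooth choices}

The two special velocities can be chosen smoothly, at the cost of a small error.

\begin{lem}\label{lem:smooth}
For every $\eps>0$, there are smooth maps $v^+$ and $v^-$ which assign to each pair $(X,U)\in\teich^G\times\teich^G$ a vector tangent to $\teich^G$ at $X$, such that $v^\pm=v^\pm(X,U)$ satisfy
\begin{align}
d\ell_b(v^\pm)&<\ell_b(U)-(1-\eps)\,\ell_b(X) &&\text{for every }b\neq0,\label{eqn:both}\\
d\ell_b(v^+)&>\bigl(L(X,U)-1-\eps\bigr)\,\ell_b(X) &&\text{for every maximizer $b$ for }(X,U),\label{eqn:plus}\\
-d\ell_b(v^-)&<\left(1-\frac1{L(U,X)}+\eps\right)\ell_b(X) &&\text{for every }b\neq0.\label{eqn:minus}
\end{align}
\end{lem}
\begin{proof}
Fix $(X,U)$. The vectors in $T_X\teich$ that satisfy the conditions on $v^+$ form a convex set, which is non-empty by Lemma \ref{lem:forward} and \eqref{eqn:halfspace}. This set is $G$-invariant because $G$ fixes $X$ and $U$. Averaging over $G$ shows that it contains a vector tangent to $\teich^G$. The same holds for $v^-$ by Lemma \ref{lem:backward}.

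Next, each of the three conditions is open in the triple $(X,U,v)$. Indeed, the inequalities depend only on the projective class $[b]$, and the set of $(X,U,v,[b])$ at which one of them fails is closed. For \eqref{eqn:plus}, this uses the fact that being a maximizer is a closed condition on $(X,U,[b])$. Since $\pml$ is compact, the projection of this set to the space of triples is closed.

Hence a solution at one pair $(X,U)$ extends to a smooth solution on a neighborhood of that pair. As the conditions are convex in $v$, the local solutions can be glued with a partition of unity.
\end{proof}

\subsection{Equilibrium}

Given a sequence $W_0,\dots,W_n$, we write $L_i=L(W_i,W_{i+1})$.

\begin{lem}\label{lem:equilibrium}
There are points $W_0,\dots,W_n\in\teich^G$ with $W_0=Y$ and $W_n=Z$ such that, for $0<i<n$,
\begin{equation}\label{eqn:midpoint}
2\,\ell_b(W_i)\leq\ell_b(W_{i-1})+\ell_b(W_{i+1})\qquad\text{for every }b\in\ml
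\end{equation}
and
\begin{equation}\label{eqn:speed}
L_i\leq 2-\frac1{L_{i-1}}.
\end{equation}
\end{lem}
\begin{proof}
Let $R_i=R+i(n-i)$, so that $R_{i-1}+R_{i+1}-2R_i=-2$. By \eqref{eqn:sublevel}, the set
$$
\Omega=\bigl\{(W_1,\dots,W_{n-1})\in(\teich^G)^{n-1} : F(W_i)\leq R_i\text{ for }0<i<n\bigr\}
$$
is homeomorphic to a closed ball. With $W_0=Y$ and $W_n=Z$, the bound $F(W_i)\leq R_i$ also holds for $i=0$ and $i=n$.

Take $0<\eps<1/\max_i R_i$, and let $v^\pm$ be given by Lemma \ref{lem:smooth}. Define a smooth vector field $V=(V_1,\dots,V_{n-1})$ on $(\teich^G)^{n-1}$ by
$$
V_i=v^+(W_i,W_{i+1})+v^-(W_i,W_{i-1}).
$$
By \eqref{eqn:both}, every non-zero $b\in\ml$ satisfies
\begin{equation}\label{eqn:laplace}
d\ell_b(V_i)<\ell_b(W_{i-1})+\ell_b(W_{i+1})-2(1-\eps)\,\ell_b(W_i).
\end{equation}
Sum this over the curves that define $F$. At a point of $\Omega$ where $F(W_i)=R_i$, we get
$$
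dF(V_i)<R_{i-1}+R_{i+1}-2(1-\eps)R_i=-2+2\eps R_i<0.
$$
Thus the flow of $V$ maps $\Omega$ into itself for all positive times. By Brouwer's theorem, the time-$\tau$ map has a fixed point $x_\tau\in\Omega$ for each $\tau>0$. Any accumulation point of $x_\tau$ as $\tau\to0$ is a zero of $V$, since a non-singular point has a neighborhood that meets no orbit of very small period.

At a zero of $V$, the left-hand side of \eqref{eqn:laplace} vanishes, so
\begin{equation}\label{eqn:approx1}
2(1-\eps)\,\ell_b(W_i)\leq\ell_b(W_{i-1})+\ell_b(W_{i+1})
\end{equation}
for every $b\in\ml$. Now let $b$ be a maximizer for $(W_i,W_{i+1})$, and let
$$
v=v^+(W_i,W_{i+1})=-v^-(W_i,W_{i-1}).
$$
Inequalities \eqref{eqn:plus} and \eqref{eqn:minus} give
\begin{equation}\label{eqn:approx2}
L_i-1-\eps<\frac{d\ell_b(v)}{\ell_b(W_i)}<1-\frac1{L_{i-1}}+\eps.
\end{equation}

The compact set $\Omega$ does not depend on $\eps$. We can therefore let $\eps\to0$ along a sequence for which the zeros converge. In the limit, \eqref{eqn:approx1} becomes \eqref{eqn:midpoint}, and the outer terms of \eqref{eqn:approx2} give \eqref{eqn:speed}.
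\end{proof}

\subsection{Equilibrium implies geodesic}

Inequality \eqref{eqn:speed} bounds the speed of the sequence from above, while \eqref{eqn:midpoint} bounds its progress from below. The two bounds agree.

\begin{lem}\label{lem:geodesic}
If $W_0=Y,\dots,W_n=Z$ satisfy \eqref{eqn:midpoint} and \eqref{eqn:speed}, then $L(W_i,W_j)=t_j/t_i$ whenever $i\leq j$.
\end{lem}
\begin{proof}
Let $s_i=1+i(L_0-1)$. Then $L_0=s_1/s_0$. If $L_{i-1}\leq s_i/s_{i-1}$, then \eqref{eqn:speed} gives
$$
L_i\leq 2-\frac{s_{i-1}}{s_i}=\frac{s_{i+1}}{s_i}.
$$
By induction and the triangle inequality, $L(W_i,W_j)\leq s_j/s_i$ for all $i\leq j$. In particular, $K\leq s_n$.

Let $b$ be a maximizer for $(W_0,W_1)$. The first increment of the sequence $\ell_b(W_i)$ is $(L_0-1)\ell_b(W_0)$, and the later increments are at least as large by \eqref{eqn:midpoint}. So $\ell_b(W_n)\geq s_n\,\ell_b(W_0)$, whence $K\geq s_n$.

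We conclude that $s_n=K$, and therefore $s_i=t_i$ for every $i$. Finally,
$$
K\leq L(W_0,W_i)\,L(W_i,W_j)\,L(W_j,W_n)\leq t_i\cdot\frac{t_j}{t_i}\cdot\frac{K}{t_j}=K,
$$
so each factor is equal to its upper bound.
\end{proof}

Proposition \ref{prop:discrete} follows from Lemma \ref{lem:equilibrium} and Lemma \ref{lem:geodesic}.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Y\neq Z$. For each $n=2^k$, take a sequence as in Proposition \ref{prop:discrete} and index its points by the times $t_i$. By convexity, all these points lie in the compact set $\{X\in\teich^G : F(X)\leq R\}$.

Let $D$ be the dense subset of $[1,K]$ formed by the times that occur for some $k$. A diagonal argument yields points $W_t$ in this compact set, for $t\in D$, with $W_1=Y$ and $W_K=Z$. They satisfy $L(W_s,W_t)=t/s$ for $s\leq t$, and $t\mapsto\ell_b(W_t)$ is convex on $D$ for every $b\in\ml$.

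Suppose that two sequences $s_m$ and $s_m'$ in $D$ have the same limit, and that $W_{s_m}\to U$ and $W_{s'_m}\to U'$. After passing to a subsequence and exchanging their roles if necessary, we have $s_m\leq s'_m$. Then $L(U,U')=\lim s'_m/s_m=1$, so $U=U'$. By compactness, $t\mapsto W_t$ extends continuously to $[1,K]$.

The extension is a geodesic in $\teich^G$ along which the length of every measured lamination is convex. By Lemma \ref{lem:simple}, it is length-convex.
\end{proof}

\subsection{Surfaces with boundary}\label{sbsec:doubling}

Let $S$ be a compact oriented surface with non-empty boundary and negative Euler characteristic, and let $\teich(S)$ be the space of hyperbolic metrics on $S$ with geodesic boundary, up to isotopy. The \emph{arc metric} on $\teich(S)$ is defined by the same formula as $d$, except that the supremum is taken over simple closed geodesics (including the boundary components) and simple geodesic arcs orthogonal to the boundary. Doubling is an isometric embedding from $\teich(S)$ into the Teichm\"uller space of the double with its Thurston metric \cite{LPST}. The image is the fixed locus of the reflection.

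\begin{cor}
Any two points in $\teich(S)$ are joined by a geodesic for the arc metric along which the lengths of all closed geodesics and of all geodesic arcs orthogonal to the boundary are convex. Outgoing balls for the arc metric are weakly convex.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the double, with $G$ generated by the reflection. An arc orthogonal to the boundary doubles to a closed geodesic of twice its length. The statement about balls follows as in Corollary \ref{cor:balls}.
\end{proof}

The existence of geodesics for the arc metric, without the convexity, is due to Alessandrini and Disarlo \cite{AD}.

\section{Pentagons}

\subsection{Representation}

Let $\pent$ be the space of right-angled hyperbolic pentagons with labelled sides. Denote the side lengths by $a_1,\dots,a_5$ in cyclic order, with indices taken modulo $5$. They satisfy
\begin{equation}\label{eqn:trig}
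\cosh a_i=\sinh a_{i+2}\,\sinh a_{i+3}=\coth a_{i-1}\,\coth a_{i+1},
\end{equation}
and the lengths of any two non-adjacent sides give a diffeomorphism $\pent\to(0,\infty)^2$ \cite[Section 2.3]{Buser}.

As in \cite{Toy}, the pentagon has only five essential arcs. In this model they are the sides, since each side is the common perpendicular of its two neighbors. We accordingly define
$$
d(P,Q)=\log\max_i\frac{a_i(Q)}{a_i(P)}.
$$
We will check in Section \ref{sec:universal} that this is the restriction of the Thurston metric of a closed surface. The analogous metric for right-angled hexagons is studied in \cite{PY}.

\subsection{Stretching two sides}

For non-adjacent indices $i$ and $j$, and for $t>0$, let $\varphi^{ij}_t:\pent\to\pent$ be the map which multiplies $a_i$ and $a_j$ by $t$. A dot will denote the derivative with respect to $\log t$ along an orbit.

\begin{lem}\label{lem:stretch}
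Along any orbit of $\varphi^{ij}$, we have $\dot a_k<a_k$ for $k\notin\{i,j\}$. Consequently, each orbit segment is a geodesic, and it is the only geodesic in $\pent$ from its initial point to its terminal point.
\end{lem}
\begin{proof}
By symmetry, assume that $\{i,j\}=\{1,3\}$. Since $\cosh a_2=\coth a_1\coth a_3$, we have $\dot a_2<0$. Differentiating the logarithm of $\cosh a_1=\sinh a_3\sinh a_4$ gives
$$
\dot a_4\coth a_4=a_1\tanh a_1-a_3\coth a_3<a_1-a_3.
$$
The same relation shows that $\cosh a_1<\cosh(a_3+a_4)$. Hence $a_1-a_3<a_4<a_4\coth a_4$, and so $\dot a_4<a_4$. The case of $a_5$ is symmetric.

It follows that $d(P,\varphi^{13}_K(P))=\log K$ for $K\geq1$, so orbit segments are geodesics. If $(W_t)$ is any geodesic from $P$ to $\varphi^{13}_K(P)$, then $a_1$ and $a_3$ grow by a factor at most $t$ on $[1,t]$, and at most $K/t$ on $[t,K]$. They grow by exactly $K$ in total, so $W_t=\varphi^{13}_t(P)$.
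\end{proof}

\subsection{Spheres}

Each level set of a side length coincides locally with a small sphere of either kind.

\begin{lem}\label{lem:spheres}
Let $W\in\pent$ and let $k$ be an index. There are points $X^+$ and $X^-$ arbitrarily close to $W$ such that
$$
d(U,X^+)=\log\frac{a_k(X^+)}{a_k(U)}
\qquad\text{and}\qquad
d(X^-,U)=\log\frac{a_k(U)}{a_k(X^-)}
$$
for all $U$ in some neighborhood of $W$.
\end{lem}
\begin{proof}
Let $v$ be the average of the velocities at $W$ of the flows $\varphi^{k,k+2}$ and $\varphi^{k,k-2}$. By Lemma \ref{lem:stretch}, $d\log a_k(v)=1$ and $d\log a_i(v)<1$ for $i\neq k$. Let $X^+$ and $X^-$ be obtained by moving slightly from $W$ in the directions $v$ and $-v$. In the maxima that define $d(W,X^+)$ and $d(X^-,W)$, the $k$-th ratio is strictly larger than the other four. This remains true when $W$ is replaced by a nearby point.
\end{proof}

\subsection{Failures of convexity}

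\begin{prop}\label{prop:outgoing}
There are non-convex outgoing balls of arbitrarily small radius in $\pent$.
\end{prop}
\begin{proof}
Let $W$ be the regular pentagon. For $s>1$, let $Y=\varphi^{13}_{1/s}(W)$ and $Z=\varphi^{14}_s(W)$. Follow $\varphi^{13}$ from $Y$ to $W$, then $\varphi^{14}$ from $W$ to $Z$. By Lemma \ref{lem:stretch}, no side grows at a faster logarithmic rate than $a_1$ at any time, so this path is a geodesic.

We have $a_3(Y)=a_3(W)/s<a_3(W)$. Along the second segment $a_1=a_4$, so the relation $\cosh a_1=\sinh a_3\sinh a_4$ gives $\sinh a_3=\coth a_1$. This decreases, so $a_3(Z)<a_3(W)$ as well.

Let $X^-$ be given by Lemma \ref{lem:spheres} with $k=3$. If $s$ is close enough to $1$, then
$$
r=\max\{d(X^-,Y),d(X^-,Z)\}<d(X^-,W).
$$
The outgoing ball of radius $r$ centered at $X^-$ contains $Y$ and $Z$ but not $W$. Its radius is as small as we like, since $X^-$ can be taken arbitrarily close to $W$.
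\end{proof}

For incoming balls, even weak convexity fails.

\begin{prop}\label{prop:incoming}
There are incoming balls of arbitrarily small radius in $\pent$ which are not weakly convex.
\end{prop}
\begin{proof}
Consider the orbit of $\varphi^{13}$ given by $a_1=2t$ and $a_3=t$. By \eqref{eqn:trig},
$$
\sinh a_4=\frac{\cosh 2t}{\sinh t}=2\sinh t+\frac1{\sinh t}.
$$
Thus $a_4$ has a strict minimum at some point $W$ of the orbit. Let $X^+$ be given by Lemma \ref{lem:spheres} with $k=4$, and let $Y$ and $Z$ be points of the orbit just before and just after $W$. Then
$$
\max\{d(Y,X^+),d(Z,X^+)\}<d(W,X^+).
$$
By Lemma \ref{lem:stretch}, the only geodesic from $Y$ to $Z$ passes through $W$.
\end{proof}

\section{Universality}\label{sec:universal}

It remains to carry Proposition \ref{prop:outgoing} over to the closed surface $\Sigma_g$ of genus $g\geq2$. We use the coverings from \cite[Section 5]{Toy}.

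Given $P\in\pent$, double it across its fifth side to get a right-angled hexagon. Double the hexagon across three alternate sides to get a pair of pants, and double the pair of pants to get a surface of genus $2$. Finally, pull the metric back by a fixed unbranched covering $\Sigma_g\to\Sigma_2$. This defines a point $X_P\in\teich(\Sigma_g)$.

Equivalently, let $\Gamma$ be the group generated by the reflections in the sides of $P$. Then $X_P=\HH^2/\Pi$, where $\Pi$ is a subgroup of finite index in $\Gamma$ which does not depend on $P$. The translates of $P$ tile $\HH^2$, and the axes of the reflections in $\Gamma$ are called \emph{mirrors}.

\begin{prop}\label{prop:embedding}
For all $P,Q\in\pent$, we have $d(X_P,X_Q)=d(P,Q)$.
\end{prop}
\begin{proof}
Because the angles are right, each mirror is a union of copies of a single side of the pentagon. It projects to a closed geodesic whose length is a fixed multiple of the corresponding $a_i$. All five sides occur in this way, so $d(X_P,X_Q)\geq d(P,Q)$.

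For the reverse inequality, assume that $P\neq Q$. Replace $\Pi$ by a finite-index subgroup which is normal in $\Gamma$. This cannot decrease the distance, since every closed curve has a power that lifts to the cover. The finite group $\Gamma/\Pi$ now acts by isometries on both $X_P$ and $X_Q$, so it permutes the maximizers for $(X_P,X_Q)$. By Theorem \ref{thm:thurston}(2), the sum of the translates of a maximizer is an invariant maximizer $b$. Its support lifts to a $\Gamma$-invariant geodesic lamination in $\HH^2$.

We claim that every leaf of this lamination is a mirror. A leaf which is not a mirror crosses the interior of some tile. Wherever it meets a mirror, it also meets its own reflection in that mirror. Distinct leaves are disjoint, so the leaf is equal to its reflection and is perpendicular to the mirror. In particular, it avoids the corners, where two mirrors cross. Its intersection with the tile is therefore a common perpendicular of two sides. But adjacent sides have no common perpendicular, and the common perpendicular of two non-adjacent sides is the side between them. This contradiction proves the claim.

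Thus $\ell_b(X_P)=\sum_i m_i\,a_i(P)$ and $\ell_b(X_Q)=\sum_i m_i\,a_i(Q)$ for some weights $m_i\geq 0$. Hence
\[
L(X_P,X_Q)=\frac{\ell_b(X_Q)}{\ell_b(X_P)}\leq\max_i\frac{a_i(Q)}{a_i(P)}. \qedhere
\]
\end{proof}

The map $P\mapsto X_P$ therefore preserves distances and sends geodesics to geodesics. The image of the geodesic in Proposition \ref{prop:outgoing} has its endpoints in an arbitrarily small outgoing ball of $\teich(\Sigma_g)$, and it leaves that ball. This proves Theorem \ref{thm:nonconvex}.

\begin{remark}
The same transfer does not apply to Proposition \ref{prop:incoming}, because a geodesic which is unique in $\pent$ need not be unique in $\teich(\Sigma_g)$.
\end{remark}

\end{document}
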